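# ON THE PROJECTIVE NORMALITY OF PLURICANONICAL MODELS OF SURFACES OF GENERAL TYPE

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $S$ be a minimal complex surface of general type with canonical divisor $K$. We prove that the 5-canonical model of $S$ is always projectively normal, which completes the answer to a question of Bombieri. We also prove that the tricanonical model is projectively normal whenever $K^2\ge 17$, and for all regular surfaces with $p_g\ge2$ and $K^2\ge3$. Most cases are reduced to the multiplication of sections on arbitrary canonical and bicanonical curves. For the others we apply a vanishing theorem on the blow-up of $S\times S$ along the diagonal, after locating the relevant base locus by means of Bridgeland stability.

## 1. INTRODUCTION

Let $S$ be a smooth minimal complex surface of general type, $K$ a canonical divisor, $R_m=H^0(S,mK)$ and $P_m=\dim R_m$. We say that $mK$ is *normally generated* if $\mathrm{Sym}^kR_m\to R_{km}$ is surjective for all $k\ge1$. In that case $|mK|$ embeds the canonical model of $S$ as a projectively normal surface. Bombieri [Bo] proved that $|mK|$ embeds the canonical model for all $m\ge5$, and asked whether the image is projectively normal. For $K^2\ge3$ already $|3K|$ gives an embedding, and the same question arises.

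We prove the following.

**Theorem (1.1).** *The divisor $mK$ is normally generated in each of the following cases:*

| $m$ | hypotheses on $S$ |
|---|---|
| $\ge5$ | none |
| $4$ | $K^2\ge2$ and the bicanonical system is base point free |
| $3$ | $K^2\ge17$ |
| $3$ | $q=0$, $p_g\ge2$, $K^2\ge3$ |
| $3$ | $q=0$, $p_g=1$, $K^2\ge5$ |

Thus the tricanonical model is projectively normal outside finitely many families of surfaces. We do not assume that $K$ is ample, and we impose no condition on the base locus of $|K|$ or on curves of small genus.

The first row is optimal: if $K^2=1$ and $p_g=0$, then $\dim\mathrm{Sym}^2R_4=28<29=P_8$. So is the bound $K^2\ge3$ in the fourth row, as double planes branched along an octic show. We do not settle the case $m=3$ for the remaining surfaces with $3\le K^2\le16$, nor the case $m=4$ when $p_g=0$, $2\le K^2\le4$ and $|2K|$ has base points.

Ciliberto [Ci] and Gallego and Purnaprajna [GP] answered Bombieri's question for most surfaces, in particular when $K^2\ge5$ or $p_g\ge2$, and [GP] also treats $m=4$ for regular surfaces. What the first row adds are surfaces with small invariants, notably the numerical Godeaux surfaces, whose bicanonical system is never free. The second row is close to known results and is included because it takes only a few lines. For $m=3$, the general results that we know of assume that $|K|$ is free (see [P]).

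In section 2 we prove the theorem except for its third row. There we split a line bundle on a possibly nonreduced curve into two general factors, an idea of Franciosi [Fr] (see also [CF]). Canonical curves fall just outside the numerical range of that method and require a factor which is not invertible. In section 3 we prove the third row. The technique of applying Kawamata–Viehweg vanishing on the blow-up of the diagonal appears in [BEL] and, following a suggestion of Ein, in [CLM]. The positivity that it requires will come from the nef divisors of Bayer and Macrì [BM].

## 2. MULTIPLICATION ON CANONICAL AND BICANONICAL CURVES

We will use the following standard facts ([Bo], [BHPV, Chapter VII], [CC], [D], [Fa], [Re]).

- $H^1(nK)=0$ for $n\ne0,1$, and $P_n=\chi(\mathcal O_S)+\binom n2K^2$ for $n\ge2$.
- $\chi(\mathcal O_S)\ge1$ and $2p_g-4\le K^2\le9\chi(\mathcal O_S)$. If $q>0$, then $K^2\ge2p_g$.
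- $|nK|$ is free for $n\ge4$, for $n=3$ if $K^2\ge2$, and for $n=2$ if $K^2\ge5$ or $p_g>0$.
- If $K^2\ge3$, then $|3K|$ embeds the complement of the $(-2)$-curves.
- Every $Y\in|nK|$ is 1-connected, that is $B\cdot(Y-B)\ge1$ for $0<B<Y$.

We also use the Hodge index theorem and the fact that $K\cdot D-D^2$ is even for every divisor $D$. A *curve* is a nonzero effective divisor, regarded as a scheme. For a curve $B$ we put
$$\chi_B(j)=\chi(\mathcal O_B(jK))=jK\cdot B-\tfrac12(K\cdot B+B^2).$$
If $K\cdot B=0$, then $\chi_B(j)=-B^2/2\ge1$.

**Lemma (2.1).** *Let $M$ be a line bundle on a curve $Y$, and $\xi\subset Y$ a finite, possibly empty, subscheme. Let $V\subset\mathrm{Pic}^0(Y)$ be an irreducible locally closed subvariety such that $H^1(\mathcal I_\xi M\otimes\alpha)\ne0$ for all $\alpha\in V$. Then there is a curve $B\le Y$ such that, for general $\alpha\in V$, the sheaf $\mathcal I_{\xi\cap B}(M\otimes\alpha)|_B$ injects into $\omega_B$, and*
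$$\operatorname{codim}V\ge\chi(M|_B)-\operatorname{length}(\xi\cap B)+1.$$

*Proof:* Put $\mathcal F_B=\mathcal I_{\xi\cap B}(M\otimes\alpha)|_B$, and take $B$ minimal such that $H^1(\mathcal F_B)\ne0$ for all $\alpha\in V$. Let $\alpha\in V$ be general. By duality there is a nonzero map $\tau:\mathcal F_B\to\omega_B$.

The image of $\tau$ is a pure quotient of $\mathcal F_B$, so it is determined by its generic stalks. The generic local rings of $B$ are quotients of discrete valuation rings, so this image is $\mathcal F_{B'}$ for some $B'\le B$. Then $H^1(\mathcal F_{B'})\ne0$, whence $B'=B$ and $\tau$ is injective.

Near $\alpha$ the variety $V$ is smooth and $h^0(\mathcal F_B)$ is constant. Hence every $s\in H^0(\mathcal F_B)$ deforms to first order along every $v\in T_\alpha V\subset H^1(\mathcal O_Y)$, that is $s\cup v=0$. Therefore $T_\alpha V$ is annihilated by
$$\tau H^0(\mathcal F_B)\subset H^0(\omega_B)\subset H^1(\mathcal O_Y)^*.$$
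This gives $\operatorname{codim}V\ge h^0(\mathcal F_B)\ge\chi(\mathcal F_B)+1$. ∎

**Lemma (2.2).** *Let $Y$ be a curve and $M=\mathcal O_Y(jK)\otimes\alpha$, with $\alpha\in\mathrm{Pic}^0(Y)$ general. Let $B$ run through the curves $B\le Y$.*

*(a) If $\chi_B(j)\ge0$ for all $B$, then $H^1(M)=0$.*

*(b) If $\chi_B(j)\ge1$ for all $B$, then $M$ has a section with finitely many zeros.*

*(c) If $\chi_B(j)\ge2$ whenever $K\cdot B>0$, then $M$ is globally generated.*

*Proof:* Part (a) is Lemma (2.1) with $\xi$ empty. In case (b) the lemma gives $H^1(\mathcal I_xM)=0$ for any fixed point $x$ and general $\alpha$. It suffices to choose one point on each component.

In case (c) the hypotheses of (a) and (b) hold. The section given by (b) has no zeros on the $(-2)$-curves, since $M$ has degree zero on them. Let $x\in Y$ lie on no $(-2)$-curve of $Y$, and let $V$ be a component of the locus where $H^1(M)=0$ and $H^1(\mathcal I_xM)\ne0$. The curve $B$ of Lemma (2.1) contains $x$, since otherwise $H^1(M|_B)\ne0$. So $K\cdot B>0$ and $\operatorname{codim}V\ge2$. As $x$ varies in dimension one, a general $\alpha$ avoids all these loci. ∎

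**Lemma (2.3).** *Let $Y$ be a curve and $L=\mathcal O_Y(mK)$. The multiplication map $\mu:H^0(L)\otimes H^0(L)\to H^0(L^2)$ is surjective in each of the following cases:*

*(i) $m=a+b$, where for all curves $B\le Y$ we have $\chi_B(a)\ge1$, and $\chi_B(b)\ge2$ if $K\cdot B>0$;*

*(ii) $m=3$, $K^2\ge3$ and $Y\in|K|$.*

*Proof:* Suppose we are given:

- line bundles $G,F$ on $Y$ with $G\otimes F=L$ and $H^1(G)=H^1(F)=0$;
- a finite subscheme $\beta\subset Y$ such that $\mathcal I_\beta F$ is globally generated;
- an injective map $g:\mathcal I_\beta\to G$.

Then $g(\mathcal I_\beta)=\mathcal I_ZG$ for a finite subscheme $Z$. We claim that
$$\operatorname{Im}\mu\supset H^0(\mathcal I_ZL^2),\qquad\operatorname{Coker}\{H^0(L)\to H^0(L|_Z)\}\subset H^1(\mathcal I_\beta F).\tag{2.4}$$
The second inclusion holds because $\mathcal I_ZL\cong\mathcal I_\beta F$. For the first, choose $f\in H^0(\mathcal I_\beta F)$ whose zero scheme $Z_1$, as a section of $F$, is finite. Since $H^1(G)=0$, the space $H^0(L)$ surjects onto $H^0(L|_{Z_1})$. Hence $H^0(\mathcal I_\beta F)\cdot H^0(L)$ surjects onto $H^0((\mathcal I_\beta/\mathcal I_{Z_1})F\otimes L)$. It also contains $f\cdot H^0(L)=H^0(\mathcal I_{Z_1}F\otimes L)$, so it equals $H^0(\mathcal I_\beta F\otimes L)$. Applying $g$ proves (2.4).

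In case (i) take $G=\mathcal O_Y(aK)\otimes\alpha$ and $F=\mathcal O_Y(bK)\otimes\alpha^{-1}$ with $\alpha$ general, and $\beta$ empty. Lemma (2.2) provides the data above. Then $H^0(L)$ surjects onto $H^0(L|_Z)$, so $\operatorname{Im}\mu$ surjects onto $H^0(L^2|_Z)$, and (2.4) concludes.

In case (ii) take $G=\mathcal O_Y(K)\otimes\alpha$ and $F=\mathcal O_Y(2K)\otimes\alpha^{-1}$. We have $\chi_B(1)=\frac12B\cdot(Y-B)$, which is positive for $B<Y$ and zero for $B=Y$. Hence $\chi_B(2)=K\cdot B+\chi_B(1)$ is at least $2$ if $K\cdot B=1$, and at least $3$ if $K\cdot B\ge2$. For general $\alpha$, Lemma (2.2) shows that $H^1(G)=H^1(F)=0$ and that $F$ defines a morphism $\phi$.

Fix a component $\Gamma$ of $Y$ with $K\cdot\Gamma>0$. Let $\Gamma^\circ$ be the set of its smooth points lying on no other component. For each $p\in\Gamma^\circ$ the following two properties hold for general $\alpha$.

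*(1) There is an injective map $\mathcal I_p\to G$.* Since $\chi_Y(1)=0$, Lemma (2.1) applies with $M=\mathcal O_Y(K)$, $\xi=p$ and $V=\mathrm{Pic}^0(Y)$. It gives $\chi_B(1)\le0$, so $B=Y$. Thus $\mathcal I_p(K)\otimes\alpha^{-1}$ injects into $\omega_Y=\mathcal O_Y(2K)$.

*(2) Every length two subscheme $\xi\ni p$ contracted by $\phi$ lies in a curve $B\le Y$ with $K\cdot B=1$.* Fix $\xi\ni p$ lying in no such curve. Let $V$ be a component of the locus where $F$ is globally generated, $H^1(F)=0$ and $H^1(\mathcal I_\xi F)\ne0$. The curve $B$ of Lemma (2.1) must contain $\xi$, so $K\cdot B\ge2$ and $\operatorname{codim}V\ge3-2+1=2$. The subschemes $\xi\ni p$ vary in dimension one, and (2) follows.

Both properties are constructible in $(\alpha,p)$. We may therefore fix a general $\alpha$ for which they hold at all but finitely many $p\in\Gamma^\circ$. Let $p$ be general and let $\beta=\phi^{-1}(\phi(p))$ be the scheme-theoretic fibre, so that $\mathcal I_\beta F$ is globally generated.

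If $K\cdot\Gamma\ge2$, then $\beta=p$ by (2). If $K\cdot\Gamma=1$, a curve $B$ as in (2) consists of $\Gamma$, with multiplicity one, and of $(-2)$-curves. The latter are contracted by $\phi$ and miss $\beta$. So $\beta$ is supported on a general fibre of $\phi|_\Gamma$. This fibre has at most $\deg F|_\Gamma=2$ points, at which $\phi|_\Gamma$ is unramified. Property (2) at these points shows that $\beta$ is reduced. In both cases $h^1(\mathcal I_\beta F)=\operatorname{length}\beta-1\le1$.

Let $g$ be the restriction to $\mathcal I_\beta$ of the map in (1). A $(-2)$-curve is either disjoint from $Y$ or a component on which $G$ has degree zero. So $Z$ meets no $(-2)$-curve, and $|3K|$ embeds $Z$.

Trivialize $L|_Z$ by a global section, and let $U\subset H^0(\mathcal O_Z)$ be the image of $H^0(L)$. It contains $1$, generates the algebra $H^0(\mathcal O_Z)$, and has codimension at most one by (2.4). Hence $U\cdot U=H^0(\mathcal O_Z)$, and (2.4) concludes again. ∎

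To pass from curves to $S$ we use Koszul cohomology. For divisors $N,H$ and $V=H^0(H)$, let $\mathcal K_p(N,H)$ be the homology of
$$\textstyle\bigwedge^{p+1}V\otimes H^0(N-H)\to\bigwedge^pV\otimes H^0(N)\to\bigwedge^{p-1}V\otimes H^0(N+H).$$
Put $r=\dim V-1$. We need two theorems of Green [G, Theorems 3.a.1 and 3.c.1].

(G1) $\mathcal K_p(N,H)=0$ if $h^0(N)\le p$.

(G2) If $|H|$ is free and maps $S$ onto a surface of degree greater than $r-1$, then $\mathcal K_{r-2}(H,H)=0$.

**Lemma (2.5).** *Suppose that $r\ge2$, that the base ideal $\mathfrak b$ of $|H|$ has finite colength, and that $H^1(L-H)=0$. Then the codimension of $V\cdot H^0(L)$ in $H^0(\mathfrak b(L+H))$ is at most $\dim\mathcal K_{r-2}(K-L+2H,H)$.*

*Proof:* The Koszul complex
$$\cdots\to\textstyle\bigwedge^2V\otimes\mathcal O(L-H)\to V\otimes\mathcal O(L)\to\mathfrak b(L+H)\to0$$
is exact at the last term, which we place in degree zero. Its other homology sheaves have finite support, so its hypercohomology vanishes in degree zero.

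In the spectral sequence, the quotient we want to bound is $E_2^{0,0}$. It can only be hit by $E_2^{-2,1}$ and $E_3^{-3,2}$. The first vanishes because $H^1(L-H)=0$. The second is a subquotient of $E_2^{-3,2}$, which is Serre dual to $\mathcal K_{r-2}(K-L+2H,H)$. ∎

**Lemma (2.6).** *Let $1\le c\le m-2$. Suppose that the map $\mu$ of Lemma (2.3) is surjective for every $Y\in|cK|$, and that $R_{m-c}R_m$ has codimension less than $P_c$ in $R_{2m-c}$. Then $R_mR_m=R_{2m}$.*

*Proof:* Let $\eta$ be a linear form on $R_{2m}$ vanishing on $R_mR_m$. For every $s\in R_c$, the form $u\mapsto\eta(su)$ on $R_{2m-c}$ vanishes on $R_{m-c}R_m$. By the bound on the codimension, this form is zero for some $s\ne0$.

Let $Y=\operatorname{div}(s)$. Since $H^1((m-c)K)=0$, the space $R_m$ surjects onto $H^0(\mathcal O_Y(mK))$. Hence $R_{2m}=R_mR_m+sR_{2m-c}$, and $\eta=0$. ∎

*Proof of Theorem (1.1):* In all cases $|mK|$ is free, and $p_g\le P_m-3$ by Noether's inequality. Lemma (2.5) and (G1), with $H=mK$ and $L=kmK$, give $R_mR_{km}=R_{(k+1)m}$ for $k\ge2$. It remains to prove that $R_mR_m=R_{2m}$. For the third row this is Proposition (3.1) below. For the others we check the two hypotheses of Lemma (2.6).

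We begin with the hypothesis on curves. If $B\le Y\in|2K|$, then
$$\chi_B(2)=\tfrac12\big(K\cdot B+B\cdot(Y-B)\big)\ge1,\qquad\chi_B(b)=\chi_B(2)+(b-2)K\cdot B.$$
So Lemma (2.3)(i) applies with $(a,b)=(2,m-2)$ for $m\ge5$.

It also applies for $m=4$ if $K^2\ge2$. Indeed, the formula gives $\chi_B(2)\ge2$ when $K\cdot B\ge3$. When $K\cdot B=1$ or $2$ we have $B^2\le-1$ or $B^2\le2$ respectively, with the same conclusion.

If $Y\in|K|$, then (i) applies for $m=5$ with $(a,b)=(2,3)$, and (ii) applies for $m=3$. We now turn to the hypothesis on the codimension.

*The case $m\ge6$, or $m=5$ and $K^2\ge2$.* Take $c=2$. The system $|(m-2)K|$ is free, and $P_{m-2}-P_{m-3}=(m-3)K^2\ge3$. Lemma (2.5) and (G1), with $H=(m-2)K$ and $L=mK$, give $R_{m-2}R_m=R_{2m-2}$.

*The case $m=5$, $K^2=1$, $p_g>0$.* Take $c=1$. Here $q=0$ and $p_g\le2$. The degree of the 4-canonical image divides $16$, so it differs from $r-1=p_g+5$. Lemma (2.5) and (G2) give $R_4R_5=R_9$.

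*The case $m=5$, $K^2=1$, $p_g=0$.* By Miyaoka [Mi], the torsion group of $S$ is cyclic of order at most $5$. Unless this order is $5$, the base scheme of $|3K|$ is empty or one reduced point. Moreover $R_3\otimes R_2\to R_5$ is injective [SS, §2], so $\mathcal K_1(2K,3K)=0$. If the order is not $5$, Lemma (2.5) therefore shows that $R_3R_5$ has codimension at most $1<P_2$ in $R_8$, and we take $c=2$.

If the order is $5$ we argue directly. The canonical model is the quotient of a quintic in $\mathbb P^3$ by a free diagonal action of $\mathbb Z/5$ [R]. So $R_{5k}$ is spanned by the invariant monomials of degree $5k$. By the Erdős–Ginzburg–Ziv theorem, any nine elements of $\mathbb Z/5$ include five with sum zero. Thus every invariant monomial of degree $10$ is a product of two invariant monomials of degree $5$.

*The case $m=4$.* Take $c=2$, $H=2K$ and $L=4K$. If $K^2\ge q+2$, then $p_g\le P_2-3$, and (G1) gives $R_2R_4=R_6$. Otherwise $q>0$, and the inequalities $q+1\ge K^2\ge2p_g\ge2q$ force $p_g=q=1$ and $K^2=2$. Then $r=2$, and the codimension of $R_2R_4$ is at most $\dim\mathcal K_0(K,2K)=1<P_2$.

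*The case $m=3$, $q=0$.* Take $c=1$, $H=2K$ and $L=3K$. Since $H^1(K)=0$, the equality $R_2R_3=R_5$ follows from Lemma (2.5), (G2) and the next claim.

*Claim* (2.7). *Let $q=0$, $p_g>0$ and $K^2\ge3$. If the bicanonical image $\Sigma$ has minimal degree, then $p_g=1$ and $K^2\le4$.*

*Proof of Claim (2.7):* The degree $d$ of $S\to\Sigma$ satisfies $d(K^2+p_g-1)=4K^2$. So $d\le4$, with equality exactly when $p_g=1$.

If $\Sigma$ is the Veronese surface, we must exclude $K^2=3$, $p_g=2$, $d=3$. In this case twice a canonical curve is the pull-back of a conic under a morphism $S\to\mathbb P^2$ of degree $3$. Over each component of the conic some ramification index is odd, so the conic is a double line. Then $K$ is the pull-back of a line and $p_g\ge3$, a contradiction.

Otherwise $\Sigma$ is a rational normal scroll of type $(a,b)$, with $a\ge b\ge0$. Its ruling gives a pencil $|\Lambda|$ on $S$ without fixed part, with $K\cdot\Lambda=d/2\le2$. The Hodge index theorem and parity force $K\cdot\Lambda=2$ and $\Lambda^2=0$. So $p_g=1$ and $a+b=K^2$. A general $\Lambda$ is a smooth curve of genus $2$ mapped onto a line, hence $R_2\to H^0(\omega_\Lambda^2)$ is not surjective.

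The pencil is free, so the bicanonical map lifts to $\mathbb P(\mathcal O(a)\oplus\mathcal O(b))$. Pulling back the minimal section, we get $2K\sim a\Lambda+N$, where $N$ is effective, $N\cdot\Lambda=4$, and $(a-b)\Lambda+N$ is nef.

Suppose that $K^2\ge5$. If $b\ge2$, put $\theta=0$; then $K-\Lambda$ is nef with square $K^2-4>0$. If $b\le1$, put $\theta=\frac{2-b}{2(a-b)}\le\frac15$; then
$$K-\Lambda-\theta N\equiv\frac{a-2}{2(a-b)}\big((a-b)\Lambda+N\big)$$
is nef and big. In both cases the Kawamata–Viehweg theorem, which on a surface needs no normal crossing hypothesis, gives $H^1(2K-\Lambda-\lfloor\theta N\rfloor)=0$. Since $\theta N\cdot\Lambda<1$, the divisor $\lfloor\theta N\rfloor$ is disjoint from a general $\Lambda$. Hence $R_2\to H^0(\omega_\Lambda^2)$ is surjective, a contradiction. ∎ (for Claim (2.7))

This proves Theorem (1.1), granted Proposition (3.1). ∎

## 3. THE TRICANONICAL SYSTEM AND THE BLOW-UP OF THE DIAGONAL

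If $S$ is irregular, then $H^1(K)\ne0$ and Lemma (2.5) says nothing about $R_2R_3$. The argument of this section does not depend on the irregularity. Throughout we assume that $K^2\ge17$.

**Proposition (3.1).** *We have $R_3R_3=R_6$.*

Surfaces with a genus two fibration will be handled on the base of the fibration, and all others on the blow-up of $S\times S$. We first study curves of small degree. Call a curve $C$ *special* if $(K\cdot C,C^2)$ is $(0,-2)$, $(1,-1)$ or $(2,0)$.

**Lemma (3.2).** *(i) If $\Phi$ is special of type $(2,0)$, then $K-2\Phi$ is nef and big.*

*(ii) If $S$ has no genus two fibration, the special curves have finitely many components in all, and the intersection form on these is negative semidefinite.*

*Proof:* (i) Suppose that $\Gamma$ is irreducible with $n=\Phi\cdot\Gamma\ge1$ and $K\cdot\Gamma\le2n-1$. By adjunction $\Gamma^2\ge-2n-1$. The Hodge index theorem for $\Gamma+(n+2)\Phi$ gives
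$$17(2n^2+2n-1)\le(4n+3)^2,$$
which is false for $n\ge1$. So $K-2\Phi$ is nef, and its square is $K^2-8>0$.

(ii) Suppose first that there is a special curve $\Phi$ of type $(2,0)$. For a $(-2)$-curve $\Theta$, the Hodge index theorem applied to $2\Phi\pm\Theta$ gives $\Phi\cdot\Theta=0$. By (i), $\Phi\cdot\Gamma\le0$ whenever $K\cdot\Gamma=1$. A component of $\Phi$ with $K\cdot\Gamma=2$ is its only component of positive degree. Since $\Phi^2=0$, it follows that $\Phi$ is orthogonal to all its components, hence nef.

Every special curve $C$ then satisfies $\Phi\cdot C=0$. This follows from (i) if $K\cdot C\le1$, and from the Hodge index theorem for $\Phi+C$ if $K\cdot C=2$. So all components of special curves lie in $\Phi^\perp$, which is negative semidefinite.

Suppose next that there is no such $\Phi$. If $B,B'$ are numerically distinct special curves of type $(1,-1)$, then $(B\pm B')^2<0$, so $B\cdot B'=0$. Hence there are finitely many such classes $B_1,\dots,B_n$.

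For a $(-2)$-curve $\Theta$, the Hodge index theorem gives $|B_i\cdot\Theta|\le1$. The divisor $B_i+(B_i\cdot\Theta)\Theta$ is effective and again of type $(1,-1)$. So the reflection in $\Theta$ permutes the $B_i$. Therefore $K+\sum B_i$, whose square is $K^2+n>0$, is orthogonal to all the $B_i$ and all $(-2)$-curves. Their span is thus negative definite, and it contains the components of all special curves.

Finally, since $K$ is big, the irreducible curves with $K\cdot\Gamma\le2$ form a bounded family. If there were infinitely many, they would move. They would then have $\Gamma^2=0$ and $K\cdot\Gamma=2$, and would be fibres of a genus two fibration. ∎

*Proof of Proposition (3.1) when $S$ has a genus two fibration $f:S\to B$:* Since $\chi(\mathcal O_S)\ge2$, we have $p_g>0$. By Lemmas (2.3)(ii) and (2.6) it suffices to show that $R_2R_3=R_5$.

Let $b$ be the genus of $B$ and $\mathcal E_n=f_*\mathcal O_S(nK)$. The bundles $\mathcal E_n\otimes\omega_B^{-n}$ are nef for $n\ge1$ [V]. We claim that the minimal slopes satisfy
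$$\mu^-(\mathcal E_2)>0,\qquad\mu^-(\mathcal E_2)\ge2b,\qquad\mu^-(\mathcal E_3)>2b.$$
For $b\ge2$ this follows from $\mu^-(\mathcal E_n)\ge n(2b-2)$. For $b\le1$, Lemma (3.2)(i) and Kawamata–Viehweg vanishing give $H^1(\mathcal E_n\otimes\ell^{-1})=0$ for $n=2,3$ and all line bundles $\ell$ of degree $2$. This implies $\mu^-(\mathcal E_n)\ge1$ if $b=0$, and $\mu^-(\mathcal E_n)>2$ if $b=1$.

By Butler's theorem [Bu, Theorem 2.1], the last two inequalities of the claim imply that $H^0(\mathcal E_2)\otimes H^0(\mathcal E_3)\to H^0(\mathcal E_2\otimes\mathcal E_3)$ is surjective.

The bundle $\mathcal E_2$ has rank $3$. Let $M$ be the kernel of the surjection $f^*\mathcal E_2\to\mathcal O(2K)$, and consider the Koszul sequence
$$0\to f^*\det\mathcal E_2\otimes\mathcal O(-K)\to f^*\textstyle\bigwedge^2\mathcal E_2\otimes\mathcal O(K)\to M(3K)\to0.$$
By relative duality, $R^1f_*$ of its first map is the natural isomorphism $\det\mathcal E_2\otimes\mathcal E_2^*\otimes\omega_B\to\bigwedge^2\mathcal E_2\otimes\omega_B$. Hence $R^1f_*M(3K)=0$ and $f_*M(3K)=\bigwedge^2\mathcal E_2\otimes\mathcal E_1$. We obtain an exact sequence
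$$0\to\textstyle\bigwedge^2\mathcal E_2\otimes\mathcal E_1\to\mathcal E_2\otimes\mathcal E_3\to\mathcal E_5\to0.$$
The first term is $\omega_B$ tensored with an ample bundle, so its $H^1$ vanishes. Thus $R_2R_3=R_5$. ∎

From now on $S$ has no genus two fibration, and $\mathfrak C$ denotes the reduced union, possibly empty, of the special curves. Let $W$ be the blow-up of $S\times S$ along the diagonal, with exceptional divisor $E$. For a divisor $D$ on $S$, let $D_W$ be the sum of its two pull-backs to $W$. Let $T\subset W$ be the preimage of $\mathfrak C\times\mathfrak C$; it has codimension at least two. We have $\omega_W=\mathcal O(K_W+E)$, and therefore
$$\mathcal O(3K_W-E)=\omega_W\otimes\mathcal O(2(K_W-E)).\tag{3.3}$$
Here $K_W$ always stands for the sum of the pull-backs of $K$, not for the canonical class of $W$.

Recall that the restricted base locus $\mathbf B_-(D)$ is the union of the stable base loci of $D+A$, for $A$ an ample $\mathbb Q$-divisor.

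**Proposition (3.4).** *The divisor $K_W-E$ is big, and $\mathbf B_-(K_W-E)\subset T$.*

We first state what we need about stability conditions (see [MS, §6] and [B+, §2]). An ample $\mathbb Q$-divisor $H$, with $h=H^2$, determines Bridgeland stability conditions $\sigma_{x,y}$, for $x\in\mathbb R$ and $y>0$. For a torsion free sheaf put $\mu=H\cdot c_1/(h\cdot\mathrm{rk})$. Let $v=(1,0,-2)$ be the Chern character of the ideal sheaf $\mathcal I_Z$ of a subscheme of length two. In the region $x<0$, the numerical walls for $v$ are the nested semicircles $\mathcal W_s$ with centre $(-s,0)$ and radius $\rho=\sqrt{s^2-4/h}$. A class has the same slope as $v$ along $\mathcal W_s$ when it is annihilated by
$$\psi_s=\mathrm{ch}_2+sH\cdot c_1+2\,\mathrm{rk}.$$

(S1) $\mathcal I_Z$ is stable along $\mathcal W_s$ for $s\gg0$. If it first fails to be stable along $\mathcal W_s$, there is a nonzero map $\mathcal G\to\mathcal I_Z$, not an isomorphism, from a torsion free sheaf with $\psi_s(\mathcal G)=0$ and $\mu(\mathcal G)\ge-s+\rho$. Its kernel is zero or has $\mu\le-s-\rho$.

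(S2) Let $\sigma\in\mathcal W_s$ be a rational point lying on no actual wall. Then the $\sigma$-stable objects of class $v$ form a proper algebraic space ([T], [MS, §6]). It has a universal family, since $v$ has rank one.

(S3) Let $w\in K(S)_{\mathbb Q}$ satisfy $\chi(\,\cdot\otimes w)=-\psi_s$. For a family $\mathcal U$ of $\sigma$-stable objects of class $v$ over a projective base, with projection $p$ to the base, the $\mathbb Q$-line bundle $\det Rp_*(\mathcal U\otimes w)$ is nef [BM, Lemma 3.3 and §4].

The next argument refines the estimate on walls of higher rank in [B+, §3].

*Claim* (3.5). *Let $H=\frac12K+A$, with $A$ an ample $\mathbb Q$-divisor. If $Z$ lies in no special curve, then $\mathcal I_Z$ is stable along $\mathcal W_s$ for all $s\ge1$.*

*Proof of Claim (3.5):* By the Hodge index theorem and parity, every divisor $D$ satisfies
$$3\le K\cdot D\le13\ \Longrightarrow\ K\cdot D-D^2\ge4.\tag{3.6}$$
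Let $\mathcal G\to\mathcal I_Z$ be as in (S1), with $s\ge1$, and let $n=\mathrm{rk}\,\mathcal G$. Write its image as $\mathcal I_{Z'}(-C)$, with $C\ge0$ and $Z'$ finite. Let $\mathcal N$ be its kernel and $C_1=-c_1(\mathcal N)$. Then
$$H\cdot C_1\ge(n-1)h(s+\rho),\qquad H\cdot(C_1+C)\le nh(s-\rho).$$
Subtracting, we get $0\le H\cdot C\le h(s-(2n-1)\rho)$.

If $n\ge3$, then $s\ge5\rho$, which gives $h\le25/6$. But $h>17/4$, so $n\le2$. Moreover $\rho>1/5$, so that
$$h(s-\rho)=\frac4{s+\rho}<\frac{10}3.$$
In particular $K\cdot C\le6$.

Suppose that $n=2$, so that $4<H\cdot C_1<20/3$. If $\psi_s(\mathcal N)\ge0$, then $C_1^2\ge2H\cdot C_1-4>4$. So $C_1$ lies in the positive cone, and $3\le K\cdot C_1<2H\cdot C_1<14$. It follows that $K\cdot C_1-C_1^2<4$, against (3.6). Thus $\psi_s(\mathcal N)<0$.

In all cases, then, $\psi_s(\mathcal I_{Z'}(-C))\ge0$, with strict inequality if $n=2$. If $C=0$, then $Z'\supset Z$, and this inequality forces $Z'=Z$ and $n=1$, which is excluded. So $C>0$ and $2sH\cdot C>K\cdot C$, whence
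$$K\cdot C-C^2<4-2\operatorname{length}Z'.$$
By (3.6) we have $K\cdot C\le2$, and then $K\cdot C-C^2\ge2$ by the Hodge index theorem. Hence $C$ is special and $Z'$ is empty, that is $Z\subset C$. This is a contradiction. ∎ (for Claim (3.5))

*Proof of Proposition (3.4):* The natural map $W\to S^{[2]}$ gives a family $\mathcal Z\subset W\times S$ of subschemes of length two. Take $H$ as in the claim and $\sigma$ as in (S2), with $s>1$. The class $-w$ has rank one and first Chern class $\frac12K+sH$. By Grothendieck–Riemann–Roch,
$$D:=\det Rp_*(\mathcal I_{\mathcal Z}\otimes w)\equiv\big(\tfrac12K+sH\big)_W-E.$$

By the claim, $\mathcal I_{\mathcal Z}$ defines a morphism from $W\setminus T$ to the proper space of (S2). Resolve it by a projective birational morphism $\pi:W'\to W$ which is an isomorphism over $W\setminus T$, with $W'$ smooth. By (S3) there is a $\mathbb Q$-divisor $N$, supported on $\pi^{-1}(T)$, such that $\pi^*D-N$ is nef.

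Since $T$ has codimension at least two, $N$ is exceptional. As $-N$ is $\pi$-nef, $N$ is effective by the negativity lemma. Hence $\mathbf B_-(D)\subset T$. Letting $A\to0$ and $s\to1$, we obtain $\mathbf B_-(K_W-E)\subset T$.

To prove bigness, put $k=K^2$ and fix a general, smooth and irreducible, $C\in|2K|$. The restriction of $K_W-E$ to $E=\mathbb P(\Omega_S^1)$ is the tautological class of $\Omega^1_S(2K)$. It has positive degree on the fibres and, by the above, nonnegative degree on every curve dominating $C$. So $\Omega_S^1(2K)|_C$ is nef.

As $\Omega^1_S|_C$ has rank two and degree $K\cdot C=2k$, its maximal slope is at most $6k$. Thus $\mathrm{Sym}^j\Omega^1_S(2(n-i)K)|_C$ has maximal slope at most $2k(2n+3j-2i)$. A bundle on $C$ has no sections if $\mu_{\max}<0$, and at most $\mathrm{rk}\cdot(\mu_{\max}+1)$ otherwise. Restricting repeatedly to $C$ and summing over $i\ge0$, we get for $0\le j<n$
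$$h^0(\mathrm{Sym}^j\Omega_S^1(2nK))\le\tfrac k2(j+1)(2n+3j)^2+O(n^2).$$
Filtering by the order of vanishing along $E$, we conclude that
$$h^0(n(K_W-E))\ge P_n^2-\sum_{j<n}h^0(\mathrm{Sym}^j\Omega^1_S(2nK))\ge\Big(\frac{k^2}4-\frac{33k}8\Big)n^4+O(n^3).$$
The leading coefficient is positive for $k\ge17$. ∎

*End of the proof of Proposition (3.1):* Let $\mathcal J=\mathcal J(\|2(K_W-E)\|)$ be the asymptotic multiplier ideal. It is trivial outside $\mathbf B_-(K_W-E)$ [ELMNP, Corollary 2.10], hence outside $T$. By (3.3) and the vanishing theorem for asymptotic multiplier ideals of big divisors [L, Theorem 11.2.12],
$$H^1(W,\mathcal O(3K_W-E)\otimes\mathcal J)=0.\tag{3.7}$$

The multiplication $R_3\otimes R_3\to R_6$ is the restriction map $H^0(W,3K_W)\to H^0(E,3K_W)$. So we must extend a given $t\in R_6$ from $E$ to $W$. By (3.7) it suffices to extend it to the subscheme defined by $\mathcal J(-E)$. If $\mathfrak C$ is empty, this subscheme is $E$ and we are done.

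Otherwise let $Y=n\mathfrak C$, and let $\mathfrak a\subset\mathcal O_W$ be the ideal of the preimage of $Y\times Y$. For $n\gg0$ the ideal $\mathfrak a$ lies in any prescribed power of the ideal of $T$. By the Artin–Rees lemma we may therefore assume that
$$\mathfrak a\cap\mathcal O(-E)\subset\mathcal J(-E).$$

By Lemma (3.2)(ii), every curve $B\le Y$ has $B^2\le0$, with strict inequality if $K\cdot B=0$. So $\chi_B(1)=\frac12(K\cdot B-B^2)\ge1$ and $\chi_B(2)\ge K\cdot B+1$. Lemma (2.3)(i), with $(a,b)=(1,2)$, shows that $t|_Y$ is the restriction to the diagonal of a section
$$u\in H^0(\mathcal O_Y(3K))\otimes H^0(\mathcal O_Y(3K))=H^0(Y\times Y,\mathcal O(3K)\boxtimes\mathcal O(3K)).$$
The pull-back of $u$ and the section $t$ agree on the subscheme defined by $\mathfrak a+\mathcal O(-E)$. They glue to a section of $\mathcal O(3K_W)$ on the subscheme defined by $\mathfrak a\cap\mathcal O(-E)$. Its restriction to the subscheme defined by $\mathcal J(-E)$ is the required extension. ∎
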